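\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremE}{Theorem E}
\newtheorem*{theoremO}{Theorem O}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
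\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\av}[1]{\big[#1\big]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title[A quaternionic Miyaoka--Yau inequality]
{A Miyaoka--Yau Inequality for Nonpositively Curved\\ Quaternionic-K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Compact quaternionic-K\"ahler manifolds of positive scalar curvature are now known to be symmetric. Whether those of negative scalar curvature are locally
symmetric is open. We show that under nonpositive curvature their local symmetry is decided by one characteristic number. A compact quaternionic-K\"ahler
$8$-manifold of negative scalar curvature and nonpositive sectional curvature satisfies $\chi\ge3\tau$, and equality holds exactly when it is locally
symmetric. In every dimension $4n\ge8$ we prove a corresponding sharp inequality when the curvature operator is nonpositive. The equality cases include the spaces of
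higher rank, and the deficit bounds the $L^{2}$-norm of the covariant derivative of the curvature. We do not prove that equality always holds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The negative case}

A Riemannian manifold $M^{4n}$, $n\ge2$, is \emph{quaternionic-K\"ahler} if its holonomy lies in $\Sp(n)\Sp(1)$. It is Einstein, and its curvature consists of the
scalar curvature and a quartic form, the quaternionic Weyl curvature \cite{Sal82}. The conjecture of LeBrun and Salamon, that the compact examples of positive
scalar curvature are symmetric, has been proved by OpenAI \cite{OAI26} and by Hu, Liu and Wan \cite{HLW26}. Ye \cite{Ye26} gave a further proof, showing directly that
the quartic is parallel. He closes with the remaining question \cite[\S14.1]{Ye26}:
\begin{quote}
\emph{must a compact quaternionic-K\"ahler manifold of negative scalar curvature be locally symmetric?}
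\end{quote}
All three proofs use the projectivity of the twistor space, which is lost in the negative case. Every known compact example is a quotient of the noncompact
dual of a Wolf space, and so has nonpositive curvature operator.

In positive curvature, a sign condition on the curvature forces symmetry by a Bochner argument \cite{BS25,MSW24,PW21}. In negative curvature the Bochner term has the
opposite sign, and these arguments give nothing. K\"ahler geometry suggests what to look for instead. There, ball quotients are singled out by equality in the
Miyaoka--Yau inequality \cite{Miy77,Yau77}, which for surfaces reads $\chi\ge3\tau$, with $\chi$ the Euler characteristic and $\tau$ the signature. We prove a
quaternionic counterpart.

\subsection{Main results}

Throughout, $M^{4n}$ is a closed connected quaternionic-K\"ahler manifold of negative scalar curvature, scaled so that
\[
\mathrm{scal}=-16n(n+2).
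\]
It has its quaternionic orientation, and $\cR$ is its curvature operator. A plane spanned by $X$ and $Y$ is \emph{totally real} if $Y$ is orthogonal to the
quaternionic line $\HH X$.

\begin{theoremE}[Theorem~\ref{thm:eight}]
Let $M^{8}$ have nonpositive sectional curvature; it suffices to assume this on totally real planes. Then
\[
\chi(M)-3\tau(M)\ \ge\ \frac{1}{720\pi^{4}}\int_{M}|\nabla\cR|^{2}.
\]
Moreover $\chi(M)=3\tau(M)$ if and only if $M$ is locally symmetric, that is, covered by $\HH H^{2}$, $\SU(2,2)/\mathrm{S}(\mathrm U(2)\times\mathrm U(2))$ or
$G_{2(2)}/\SO(4)$.
\end{theoremE}

So in this class local symmetry is an invariant of oriented cobordism. It is also equivalent to the absence of $L^{2}$ harmonic spinors on the universal cover, and a
non-symmetric example would have $\chi\ge3\tau+48$ (Corollary~\ref{cor:spinors}).

For the statement in all dimensions, let $u$ be one quarter of the first Pontryagin class of the rank-three bundle that defines the quaternionic structure. Define
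rational classes $a\in H^{4}(M)$ and $b\in H^{8}(M)$ by
\begin{equation}\label{eq:ab}
p_{1}(M)=2a+2(n-1)u,\qquad p_{1}(M)^{2}-2p_{2}(M)=2b+12au+2(n-7)u^{2},
\end{equation}
and put
\begin{equation}\label{eq:C}
\cC(M)=\int_{M}\Big(5a^{2}-(n-3)\,b+\frac{4(n+2)(n+7)}{3(2n-1)}\,au\Big)u^{n-2}.
\end{equation}
For $n=2$ one has $\cC=30(3\tau-\chi)$ (Lemma~\ref{lem:top}).

\begin{theoremO}[Theorem~\ref{thm:operator}]
Let $M^{4n}$, $n\ge2$, have nonpositive curvature operator. Then
\[
-\cC(M)\ \ge\ \frac{(2n-1)!}{96\,\pi^{2n}}\int_{M}|\nabla\cR|^{2}.
\]
Moreover $\cC(M)=0$ if and only if $M$ is locally symmetric.
\end{theoremO}

These theorems fall short of answering Ye's question, even in nonpositive curvature. They reduce that case of it to the reverse inequality $\cC(M)\ge0$, which we
have not been able to prove.

\subsection{The strategy of the proofs}

Write $w$ for the quaternionic Weyl curvature. By Chern--Weil theory $\cC(M)$ is the integral of a polynomial of degree four in $w$. There are at most four
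independent invariant quartics in $w$, in any dimension. So every algebraic identity we need can be checked on four explicit tensors.

\emph{The integral formula.} The second Bianchi identity gives one integral relation among these invariants. With it, $\cC(M)$ becomes
\[
\alpha_{1}\int|\Delta w|^{2}-\alpha_{2}\int|\nabla w|^{2}-\alpha_{3}\int c,
\]
where the $\alpha_{i}$ are positive constants and $c\ge0$ (Theorem~\ref{thm:formula}). No curvature condition is needed for this. It remains to bound $\Delta w$.

\emph{The curvature operator.} The Laplacian of $w$ is obtained by applying a curvature-weighted Casimir operator to $w$. A sign on $\cR$ bounds this operator
from both sides, and Theorem~O follows.

\emph{Sectional curvature.} A sign on the sectional curvature does not give these bounds. For $n=2$ we use $\fsp(2)\cong\fso(5)$ to regard the curvature as that of a
five-dimensional Einstein space with nonnegative sectional curvature. The determinant of its Jacobi operator is then nonnegative. This determinant vanishes
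identically for the two models of higher rank, so nothing is lost at them. Combined with two sums of squares, it controls the integrand where $|w|^{2}\le70/3$. The
region $|w|^{2}>70/3$ is handled by the maximum principle and a truncated integration by parts.

\subsection{Relation to other approaches}

Symmetry under nonnegative sectional curvature is due to Brendle and Semmelmann \cite{BS25}; see also \cite{MSW24,PW21}. In the negative case, Horan \cite{Hor96}
proved rigidity under deformations, and Semmelmann and Weingart \cite{SW02} proved vanishing theorems for Betti numbers. Harmonic map methods \cite{Cor92} apply once
the fundamental group is known to have a suitable linear representation. Our theorems assume nothing about the fundamental group.

Several ingredients are borrowed. The integration by parts in Proposition~\ref{prop:second} is Corlette's \cite{Cor92}, applied to a section of a bundle.
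Expressing characteristic numbers through contractions of the curvature quartic goes back, for hyperk\"ahler manifolds, to Hitchin and Sawon \cite{HS01}; see also
\cite{RS02,Saw21}. The characteristic forms of \S\ref{sec:char} are those used in the positive case by Daura Serrano, Gohr, Lawn and Schedler \cite{DGLS26}. To our
knowledge the inequalities and their equality cases are new.

\subsection{Organization}

Part~\ref{part:formula} proves the integral formula. It sets up the invariants (\S\ref{sec:inv}), derives two Bochner identities (\S\ref{sec:bochner}) and
computes $\cC(M)$ (\S\ref{sec:char}). Part~\ref{part:nonpos} proves Theorem~O (\S\ref{sec:operator}) and Theorem~E (\S\ref{sec:eight}), and states what is left open
(\S\ref{sec:future}).

\emph{Conventions.} For an orthonormal basis $e_{i}$, the $e_{i}\wedge e_{j}$, $i<j$, are orthonormal. Bivectors act by
$(X\wedge Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y$, and $R(X,Y)=\cR(X\wedge Y)$; the unit sphere has $\cR=\Id$. Operators carry the Hilbert--Schmidt norm, and
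$\Delta=\tr\nabla^{2}$.

\part{The Integral Formula}
\label{part:formula}

\section{The curvature quartic and its invariants}
\label{sec:inv}

\subsection{The curvature}

Let $T=\HH^{n}$, with complex structures $I_{1},I_{2},I_{3}$ and $T_{\CC}=E\otimes H$. Then $\Lambda^{2}T\supset\fsp(1)\oplus\fsp(n)$, and $\fsp(n)_{\CC}=S^{2}E$.
Let $\cW$ be the real form of $S^{4}E$, regarded as a space of symmetric endomorphisms of $\fsp(n)$. By the theorem of Alekseevskii and Salamon \cite{Sal82}, $\cR$
vanishes on the orthogonal complement of $\fsp(1)\oplus\fsp(n)$, and
\begin{equation}\label{eq:R}
\cR|_{\fsp(1)}=-4n\,\Id,\qquad \cR|_{\fsp(n)}=-4A,\qquad A=\Id+w,\quad w\in\cW .
\end{equation}
Thus $w=0$ for $\HH H^{n}$, and $|\nabla\cR|^{2}=16|\nabla w|^{2}$. On a Wolf space with $\mathrm{scal}=16n(n+2)$ the same formulas hold with both signs reversed.

Fix an orthonormal basis $\xi_{\alpha}$ of $\fsp(n)$, and write $\xi\cdot X=[\operatorname{ad}\xi,X]$ for $X\in\cW$. For a symmetric endomorphism $B$ of $\fsp(n)$
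define a symmetric operator $D(B)$ on $\cW$ by
\[
\langle D(B)X,X'\rangle=\sum_{\alpha}\langle(B\xi_{\alpha})\cdot X,\ \xi_{\alpha}\cdot X'\rangle .
\]
If $B\ge0$ then $D(B)\ge0$. The Casimir operator $-\sum\xi_{\alpha}^{2}$ is $(2n+1)/2$ on $E$, hence $k(2n+k)/2$ on $S^{k}E$. So $D(\Id)=4(n+2)$. Put
\begin{gather*}
Q=-\tfrac14D(w)w,\qquad S=\tfrac14D(A)w=(n+2)w-Q,\\
x=|w|^{2},\qquad s=|S|^{2},\qquad p=-\langle S,w\rangle,\qquad t=\sum_{\alpha}|(w\xi_{\alpha})\cdot w|^{2},\qquad\beta=t-\frac{4|Q|^{2}}{n+2}.
\end{gather*}
Then
\begin{equation}\label{eq:Qsp}
\langle Q,w\rangle=p+(n+2)x,\qquad|Q|^{2}=s+2(n+2)p+(n+2)^{2}x .
\end{equation}
Contracting $w$ with its conjugate over three indices gives a Hermitian endomorphism $N$ of $E$, which commutes with the quaternionic structure. We normalize it by
$\tr N=x$ and put
\[
\nu=\tr N^{2},\qquad c=\nu-\frac{x^{2}}{2n}=\Big|N-\frac{x}{2n}\Id\Big|^{2}\ge0 .
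\]

\begin{lemma}\label{lem:beta}
One has $\beta\ge0$ and $\sum_{\alpha}|(A\xi_{\alpha})\cdot w|^{2}=\dfrac{4s}{n+2}+\beta$.
\end{lemma}

\begin{proof}
The map $\iota\colon\cW\to\fsp(n)\otimes\cW$, $X\mapsto\sum\xi_{\alpha}\otimes\xi_{\alpha}\cdot X$, satisfies $\iota^{*}\iota=4(n+2)$. Put
$Z_{B}=\sum\xi_{\alpha}\otimes(B\xi_{\alpha})\cdot w$. Then $\iota^{*}Z_{B}=D(B)w$, so the projection of $Z_{B}$ to the image of $\iota$ has squared norm
$|D(B)w|^{2}/4(n+2)$. For $B=w$ this shows that $\beta$ is the squared norm of the orthogonal component of $Z_{w}$. Since $Z_{A}-Z_{w}=\iota w$, the orthogonal
component of $Z_{A}$ is the same.
\end{proof}

\subsection{Four test tensors}
\label{sec:test}

Let $n=2$ first. Then $\fsp(2)=\Lambda^{2}V$ for a Euclidean space $V$ of dimension five, the real form of $\Lambda^{2}_{0}E$. Write $V=V'\oplus\RR e_{5}$. The summands
$\Lambda^{\pm}V'$ are the two algebras $\fsp(1)$ acting on the two factors of a splitting $T=\HH\oplus\HH$. Each is also the space of anti-self-dual forms of its
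factor, with the same bracket and norm, so the identification is isometric. Under it $\cW$ is the $35$-dimensional space of Weyl tensors of $V$. Hence $A$ is an
Einstein curvature operator on $V$, with Ricci curvature $4$.

Define $w_{1},\dots,w_{4}\in\cW$ as follows.
\begin{itemize}
\item $A_{1}=\Id+w_{1}$ is the curvature operator of $S^{2}\times S^{3}$. For $V=\RR^{2}\oplus\RR^{3}$ it is $4$ on $\Lambda^{2}\RR^{2}$, $2$ on
$\Lambda^{2}\RR^{3}$ and $0$ on $\RR^{2}\otimes\RR^{3}$.
\item $A_{2}=\Id+w_{2}$ is the curvature operator of $\SU(3)/\SO(3)$. Here $V$ is the space of traceless symmetric $3\times3$ matrices, and $A_{2}$ is $10/3$ times the
projection onto $\fso(3)\subset\Lambda^{2}V$.
\item $w_{3}$ has eigenvalues $2,-1,-1$ on $\Lambda^{+}V'$ and vanishes on its complement.
\item $w_{4}$ has eigenvalues $2,-1,-1$ on each of $\Lambda^{\pm}V'$ and vanishes on their complement.
\end{itemize}
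The first two belong to the Wolf spaces $\Gr_{2}(\CC^{4})$ and $G_{2}/\SO(4)$. Indeed, the holonomy algebras of these spaces meet $\fsp(2)$ in $\fso(2)\oplus\fso(3)$
and in the irreducible $\fso(3)$. The operator $A$ is scalar on each ideal of this subalgebra and zero on its complement, and the Einstein condition fixes the scalars.
For $n>2$ we extend the $w_{i}$ by zero, through $\HH^{2}\subset\HH^{n}$.

\begin{lemma}[The test principle]\label{lem:test}
Let $n\ge2$.
\begin{enumerate}
\item The invariant bilinear forms on $\cW$ form a line, and so do the invariant trilinear forms.
\item $\langle D(w)X,X'\rangle=-12\tr(wXX')$. In particular $\langle Q,X\rangle=3\tr(w^{2}X)$.
\item The invariants of the test tensors are independent of $n$, and are
\[
\begin{array}{c|cccc}
 & x & |Q|^{2} & t & \nu\\ \hline
w_{1} & 18 & 288 & 288 & 81\\
w_{2} & 70/3 & 1120/3 & 1120/3 & 1225/9\\
w_{3} & 6 & 54 & 72 & 18\\
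w_{4} & 12 & 108 & 144 & 36
\end{array}
\]
\item An invariant quartic polynomial on $\cW$ is determined by its values at $w_{1},\dots,w_{4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Weyl's first fundamental theorem, the multilinear invariants are spanned by complete contractions with the symplectic form of $E$. Contracting two indices of
one symmetric tensor gives zero. So contractions correspond to four-valent graphs without loops. There is one such graph on two vertices and one on three, which gives (1).
On four vertices, opposite edges have equal multiplicities, and these form a partition of $4$ into at most three parts. So the invariant quartics form a space of
dimension at most four.

Let $\xi_{1},\xi_{2},\xi_{3}$ be an orthonormal eigenbasis of $w_{3}$ on $\Lambda^{+}V'$. The structure constants are $\pm\sqrt2$, so
$|\xi_{\alpha}\cdot w_{3}|^{2}=0,36,36$. Thus $\langle D(w_{3})w_{3},w_{3}\rangle=-72$, while $\tr w_{3}^{3}=6$. With (1) this proves (2).

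By (2), $Q$ is three times the projection of $w^{2}$ to $\cW$. It is therefore unchanged by extension by zero, and so are $x$, $t$ and $N$. We may take $n=2$. We find
$Q(w_{3})=3w_{3}$ and $t(w_{3})=72$. Also $N(w_{3})$ is $3$ on a quaternionic line of $E$ and zero on its complement. The tensor $w_{4}$ is a sum of two such tensors
on orthogonal lines. For $i=1,2$ the image of $A_{i}$ annihilates $w_{i}$. So $S=0$ and $\beta=0$ by Lemma~\ref{lem:beta}, that is, $Q=4w_{i}$ and $t=|Q|^{2}$. The traceless part
of $N(w_{i})$ is a vector of $V$ fixed by the stabilizer of $w_{i}$, hence zero. This proves (3).

Finally, the values of $(x^{2},\,|Q|^{2},\,t-|Q|^{2},\,\nu-x^{2}/4)$ at the four tensors are
\begin{equation}\label{eq:rows}
(324,\,288,\,0,\,0),\quad\big(\tfrac{4900}{9},\,\tfrac{1120}{3},\,0,\,0\big),\quad(36,\,54,\,18,\,9),\quad(144,\,108,\,36,\,0).
\end{equation}
These vectors are linearly independent, which proves (4).
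\end{proof}

\section{Two Bochner identities}
\label{sec:bochner}

\begin{proposition}\label{prop:first}
One has $\Delta w=-8S$. Consequently
\begin{equation}\label{eq:bochner}
\tfrac12\Delta x=|\nabla w|^{2}+8p,\qquad\int_{M}p=-\frac18\int_{M}|\nabla w|^{2}.
\end{equation}
\end{proposition}

\begin{proof}
The curvature tensor of an Einstein manifold satisfies the Bochner formula
\[
\langle\Delta R,X\rangle=\tfrac12\sum_{\eta}\langle\cR(\eta)\cdot R,\ \eta\cdot X\rangle ,
\]
where $\eta$ runs over an orthonormal basis of $\Lambda^{2}T$; see \cite{PW21}. In \eqref{eq:R} everything except $w$ is parallel and invariant under
$\Sp(n)\Sp(1)$, and $\fsp(1)$ annihilates $w$. So $\Delta w=-2D(A)w=-8S$.
\end{proof}

\begin{proposition}\label{prop:second}
One has
\[
\int_{M}\beta=\frac{4(n-1)}{3}\int_{M}\Big(\frac{s}{n+2}+p\Big).
\]
\end{proposition}

\begin{proof}
Let $B=\nabla^{2}w$, a $\cW$-valued bilinear form. Its skew part is $B^{-}_{ij}=\frac12F_{ij}w$, where $F_{ij}$ is the action of $R(e_{i},e_{j})$ on $\cW$. By
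Lemma~\ref{lem:beta},
\begin{equation}\label{eq:Bminus}
|B^{-}|^{2}=8\Big(\frac{4s}{n+2}+\beta\Big).
\end{equation}
Let $\Pi B=\frac14\big(B+\sum_{a}B(I_{a}\cdot,I_{a}\cdot)\big)$ be the $\Sp(1)$-invariant part of $B$. Since $F_{ij}$ depends only on the $\fsp(n)$-component of
$e_{i}\wedge e_{j}$, we have $\Pi B^{-}=B^{-}$.

\emph{Step 1: $|\Pi B|^{2}=\frac52|B^{-}|^{2}$.} The second Bianchi identity says that $\nabla w\in S^{5}E\otimes H$ \cite[\S2.7]{Ye26}. So
$\Pi B=Y\otimes\varepsilon_{H}$, where $\varepsilon_{H}$ spans $\Lambda^{2}H$ and $Y\in E\otimes S^{5}E$. Number the indices of $Y$ by $0,1,\dots,5$, the first two
being those of the derivatives. As $\varepsilon_{H}$ is skew, $B^{-}$ corresponds to the part of $Y$ that is symmetric under the transposition $(01)$.

The total symmetrization of $Y$ is therefore a multiple of the sextic
\[
e\longmapsto\big((A(e^{2}))\cdot w\big)(e,e,e,e),\qquad e\in E,\quad e^{2}\in S^{2}E=\fsp(n)_{\CC}.
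\]
This sextic vanishes. Indeed, $e^{2}$ annihilates $e$, and $w(e^{2})$ maps $e$ to a multiple of the vector $v$ that is symplectically dual to $w(e,e,e,\cdot)$. And
$w(e,e,e,v)$ is the symplectic product of $v$ with itself.

Thus $Y+\sum_{i=1}^{5}(0i)Y=0$. Pairing with $Y$ gives $\langle Y,(01)Y\rangle=-\frac15|Y|^{2}$. So the $(01)$-symmetric part of $Y$ has squared norm $\frac25|Y|^{2}$, as
claimed.

\emph{Step 2: the full Hessian.} Since $M$ is Einstein, $\sum_{i}\nabla_{i}F_{ij}=0$. Hence
\[
4\int|B^{-}|^{2}=2\int\sum\langle F_{ij}w,B_{ij}\rangle=-2\int\sum\langle F_{ij}\nabla_{i}w,\nabla_{j}w\rangle .
\]
Integrating by parts and commuting derivatives, with $\mathrm{Ric}=-4(n+2)$, gives
\[
\int\sum\langle B_{ij},B_{ji}\rangle=\int\Big(|\Delta w|^{2}+4(n+2)|\nabla w|^{2}-\sum\langle F_{ij}\nabla_{i}w,\nabla_{j}w\rangle\Big).
\]
As $|B|^{2}=\sum\langle B_{ij},B_{ji}\rangle+2|B^{-}|^{2}$, we obtain
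\[
\int|B|^{2}=\int\big(|\Delta w|^{2}+4(n+2)|\nabla w|^{2}+4|B^{-}|^{2}\big).
\]

\emph{Step 3: the invariant part.} The tensor $\sum_{a}I_{a}\otimes I_{a}$ is parallel. Also $\sum_{i}e_{i}\wedge I_{a}e_{i}=-2I_{a}$, so
$\sum_{i}R(e_{i},I_{a}e_{i})=8nI_{a}$, which acts trivially on $\cW$. Therefore
\begin{align*}
\int\sum_{a,i,j}\langle B(e_{i},e_{j}),B(I_{a}e_{i},I_{a}e_{j})\rangle
&=-\frac12\int\sum_{a,i,j}\big\langle\nabla_{j}w,\ (R(e_{i},I_{a}e_{i})\cdot\nabla w)(I_{a}e_{j})\big\rangle\\
&=-12n\int|\nabla w|^{2}.
\end{align*}
With Step~2 this gives
\[
\int|\Pi B|^{2}=\int\langle B,\Pi B\rangle=\frac14\int\big(|\Delta w|^{2}-8(n-1)|\nabla w|^{2}\big)+\int|B^{-}|^{2}.
\]
By Step~1 and Proposition~\ref{prop:first}, $\frac32\int|B^{-}|^{2}=16\int(s+(n-1)p)$. Now substitute \eqref{eq:Bminus}.
\end{proof}

\section{The characteristic number}
\label{sec:char}

The bundles $E$ and $H$ exist only locally, but their rational characteristic classes are global. Let $\pm y_{1},\dots,\pm y_{n}$ and $\pm h$ be their Chern roots.
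Then $u=h^{2}$, and the Pontryagin roots of $M$ are $y_{i}\pm h$. So \eqref{eq:ab} says that
\[
a=\sum y_{i}^{2}+h^{2}=\ch_{2}(E\oplus H),\qquad b=\sum y_{i}^{4}+h^{4}=12\ch_{4}(E\oplus H).
\]

\begin{lemma}\label{lem:top}
For $n=2$, and either sign of the scalar curvature,
\[
\int_{M}(5a^{2}+b+16au)=1440\,\hat A(M)=30\,(3\tau(M)-\chi(M)).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ab}, $7p_{1}^{2}-4p_{2}=4(5a^{2}+b+16au)$, and this class is $5760\hat A$. The Euler class is
$(h^{2}-y_{1}^{2})(h^{2}-y_{2}^{2})=(4p_{2}-p_{1}^{2})/8$, and $45\tau=\int(7p_{2}-p_{1}^{2})$. These give $3\tau-\chi=48\hat A$.
\end{proof}

We represent the classes by forms as in \cite[\S3.1]{DGLS26}. The Levi-Civita connection represents $u$ by $\Omega/\pi^{2}$, where $\Omega$ is the sum of the squares
of the three K\"ahler forms. On $\HH^{m}$ one has $\Omega^{m}=(2m+1)!\,\vol$.

Add to the Levi-Civita connection of $E\oplus H$ the soldering form, placed in the off-diagonal part of $\fsp(n,1)$. The curvature of the resulting connection is the
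curvature of $M$ minus that of $\HH H^{n}$. This is $-4w$, acting on $E$. Its Chern--Weil forms represent $a$ and $b$, and we denote them by the same letters. They are
polynomials in $w$ of degrees two and four. On a Wolf space one uses $\fsp(n+1)$ and the curvature is $4w$, which gives the same polynomials.

\begin{lemma}\label{lem:forms}
Put $k_{n}=4(2n-3)!\,\pi^{-2n}$. Then
\begin{align*}
a\,u^{n-1}&=-k_{n}\,(n-1)(2n-1)\,x\ \vol,\\
a^{2}u^{n-2}&=k_{n}\big(x^{2}-6\nu+\tfrac23|Q|^{2}+\tfrac12t\big)\vol,\\
b\,u^{n-2}&=k_{n}\big(10\nu-\tfrac43|Q|^{2}-\tfrac32t\big)\vol .
\end{align*}
\end{lemma}

\begin{proof}
For an $\SU(2)$-connection on $\RR^{4}$ whose curvature is an operator $\rho\colon\Lambda^{-}\to\Lambda^{-}$, the form $\ch_{2}$ is $-|\rho|^{2}\vol/8\pi^{2}$. For $w_{3}$
we have $|\rho|^{2}=16\cdot6$. So $a=-12\pi^{-2}\vol'$, where $\vol'$ is the volume form of the quaternionic line that carries $w_{3}$. Multiplying by $u^{n-1}$ gives
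$-12(2n-1)!\,\pi^{-2n}\vol$. This is the first formula at $w_{3}$, and the general case follows from Lemma~\ref{lem:test}(1).

For the other two it suffices to check the test tensors. There $a^{2}$ and $b$ are forms of top degree on $\HH^{2}$, and multiplication by $u^{n-2}$ contributes the
factor $(2n-3)!\,\pi^{4-2n}$. So we may take $n=2$, where $u^{2}=120\pi^{-4}\vol$ and $au=-(x/10)u^{2}$.

For $w_{3}$ both $a^{2}$ and $b$ are pulled back from $\RR^{4}$, so they vanish. For $w_{4}$ the curvature is block diagonal, each block being pulled back from one
factor $\HH$. So $b=0$ and $a=-12\pi^{-2}(\vol'+\vol'')$, whence $a^{2}=288\pi^{-4}\vol$.

For $w_{1}$ and $w_{2}$ the forms are parallel on the corresponding Wolf space, so their ratios can be computed in cohomology. The space $G_{2}/\SO(4)$ has $b_{4}=1$.
Hence $a=-\frac73u$ and $a^{2}=\frac{49}{9}u^{2}$. On $\Gr_{2}(\CC^{4})$, with tautological subbundle $U$ and quotient $U'$, we have
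\[
H=U^{*}\otimes(\det U)^{1/2},\qquad E=F\oplus F^{*},\quad F=U'\otimes(\det U)^{-1/2}.
\]
In Schubert classes this gives $u=(\sigma_{2}-3\sigma_{11})/4$ and $a=(3\sigma_{2}+7\sigma_{11})/4$. Hence $a^{2}=\frac{29}{5}u^{2}$. Both spaces are spin with positive
scalar curvature, so $\hat A=0$, and $b=-5a^{2}-16au$ by Lemma~\ref{lem:top}.

In units of $\pi^{-4}\vol$, the values of $(a^{2},b)$ at $w_{1},\dots,w_{4}$ are thus
\[
(696,\,-24),\qquad\big(\tfrac{1960}{3},\,\tfrac{3640}{3}\big),\qquad(0,\,0),\qquad(288,\,0).
\]
By Lemma~\ref{lem:test}(3), the stated right-hand sides take the same values.
\end{proof}

\begin{theorem}[The integral formula]\label{thm:formula}
For every closed quaternionic-K\"ahler manifold with $\mathrm{scal}=-16n(n+2)$,
\[
\cC(M)=\frac{4\,(2n-2)!}{3\pi^{2n}}\int_{M}\Big(5s+(7n+24)\,p-\frac{15n}{n-1}\,c\Big).
\]
If $M$ is locally symmetric, then $\cC(M)=0$.
\end{theorem}

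\begin{proof}
By Lemma~\ref{lem:forms}, the integrand of \eqref{eq:C} is $k_{n}\vol$ times
\[
-10nc+\frac{4n-2}{3}|Q|^{2}+\frac{3n-4}{2}\,t-\frac43(n-1)(n+2)(n+7)\,x .
\]
Substitute $t=\beta+4|Q|^{2}/(n+2)$, and then \eqref{eq:Qsp}. The terms in $x$ cancel, and there remains
\[
-10nc+\frac{4(n-1)(n+7)}{3}\Big(\frac{s}{n+2}+2p\Big)+\frac{3n-4}{2}\,\beta .
\]
By Proposition~\ref{prop:second} this has the same integral as $-10nc+\frac23(n-1)\big(5s+(7n+24)p\big)$. That is the formula.

If $\nabla w=0$, then $S=0$ by Proposition~\ref{prop:first}, so $s=p=0$. Moreover $N$ defines a parallel symmetric endomorphism of $TM$. A quaternionic-K\"ahler
manifold of nonzero scalar curvature is locally irreducible \cite[Ch.~14]{Bes87}. So $N$ is scalar and $c=0$.
\end{proof}

\part{Consequences of Nonpositive Curvature}
\label{part:nonpos}

\section{Nonpositive curvature operator}
\label{sec:operator}

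\begin{theorem}[Theorem O]\label{thm:operator}
If $\cR\le0$, then $-\cC(M)\ge\dfrac{(2n-1)!}{96\pi^{2n}}\displaystyle\int_{M}|\nabla\cR|^{2}$. Moreover $\cC(M)=0$ if and only if $M$ is locally symmetric.
\end{theorem}

\begin{proof}
The hypothesis says that $A\ge0$, so $D(A)\ge0$. It also says that $w\ge-\Id$. Since $X^{2}\ge0$ for $X\in\cW$, Lemma~\ref{lem:test}(2) gives
\[
\langle D(A)X,X\rangle=4(n+2)|X|^{2}-12\tr(wX^{2})\le4(n+5)|X|^{2}.
\]
The spectrum of $D(A)$ therefore lies in $[0,4(n+5)]$, and
\[
s=\tfrac1{16}|D(A)w|^{2}\le\tfrac{n+5}{4}\langle D(A)w,w\rangle=-(n+5)p .
\]
So the integrand in Theorem~\ref{thm:formula} is at most $(2n-1)p$. By \eqref{eq:bochner}, $\int p=-\frac1{128}\int|\nabla\cR|^{2}$, and the inequality follows. It
shows that $\cC(M)=0$ forces $\nabla\cR=0$. The converse is in Theorem~\ref{thm:formula}.
\end{proof}

\section{Nonpositive sectional curvature in dimension eight}
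\label{sec:eight}

In this section $n=2$, and we use the five-dimensional space $V$ of \S\ref{sec:test}. Square brackets $\av{\,\cdot\,}$ denote the average over unit vectors $v\in V$.
The coordinate $z=\langle v,e_{5}\rangle$ has $\av{z^{2}}=\frac15$, $\av{z^{4}}=\frac3{35}$ and $\av{z^{6}}=\frac1{21}$. For $n=2$, the vectors \eqref{eq:rows} are the
values of $(x^{2},|Q|^{2},\beta,c)$ at the test tensors, and \eqref{eq:Qsp} reads
\begin{equation}\label{eq:Qsp2}
\langle Q,w\rangle=p+4x,\qquad|Q|^{2}=s+8p+16x .
\end{equation}

\subsection{Two sums of squares}

\begin{lemma}\label{lem:squares}
For every $w\in\cW$,
\begin{align}
72p+9s+5\beta-40c&\le8x(x-18),\tag{I}\\
56p+7s+3\beta-24c&\ge\tfrac85x(3x-70).\tag{II}
\end{align}
\end{lemma}

\begin{proof}
Let $e_{1},\dots,e_{5}$ be an orthonormal basis of $V$, and define a cubic and a quadratic form on $V$ by
\[
f(v)=*\sum_{i}v\wedge w(v\wedge e_{i})\wedge w(v\wedge e_{i}),\qquad G(v)=\sum_{i}|w(v\wedge e_{i})|^{2}.
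\]
Let $G_{0}$ be the traceless part of $G$. We claim that
\begin{equation}\label{eq:sos}
105\av{f^{2}}=8x^{2}-9|Q|^{2}-5\beta+40c,\qquad6|G_{0}|^{2}=7|Q|^{2}+3\beta-24c-\tfrac{24}{5}x^{2}.
\end{equation}
By \eqref{eq:Qsp2}, (I) and (II) say that these right-hand sides are nonnegative. By Lemma~\ref{lem:test}(4) it suffices to check \eqref{eq:sos} at the test tensors. There
the right-hand sides take the values
\[
0,\ \tfrac{8960}{9},\ 72,\ 0\qquad\text{and}\qquad\tfrac{2304}{5},\ 0,\ \tfrac{216}{5},\ \tfrac{864}{5}.
\]

\emph{The form $G$.} For $w_{1}$, $w_{3}$ and $w_{4}$ it is $\operatorname{diag}(12,12,4,4,4)$, $\operatorname{diag}(3,3,3,3,0)$ and $\operatorname{diag}(6,6,6,6,0)$. For
$w_{2}$ it is scalar, by irreducibility. This gives the second list.

\emph{The form $f$.} The tensor $w_{1}$ is diagonal in a basis $e_{i}\wedge e_{j}$. So each $w_{1}(v\wedge e_{i})$ is divisible by $e_{i}$, and $f=0$. For $w_{3}$ the
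bivectors $w_{3}(v\wedge e_{i})$ are self-dual in $V'$, so $f=\pm zG(v)=\pm3z(1-z^{2})$. Then $\av{f^{2}}=24/35$. For $w_{4}$ the self-dual and anti-self-dual contributions
cancel, and $f=0$.

For $w_{2}$, the cubic $f$ is $\SO(3)$-invariant, hence a multiple of $\tr v^{3}$. Let $\phi\in[0,\pi/3]$ be the spherical distance from the orbit of
$v_{0}=\operatorname{diag}(1,1,-2)/\sqrt6$. Then $f=f(v_{0})\cos3\phi$, and $\phi$ has density proportional to $\sin3\phi$. So $\av{f^{2}}=f(v_{0})^{2}/3$.

To compute $f(v_{0})$, complete $v_{0}$ to an orthonormal basis by $v_{1}=\operatorname{diag}(1,-1,0)/\sqrt2$ and the unit off-diagonal matrices $E_{12},E_{13},E_{23}$.
The unit generator of the rotations in the $(1,3)$-plane is
\[
\pm\tfrac1{\sqrt5}\big((\sqrt3\,v_{0}+v_{1})\wedge E_{13}\pm E_{12}\wedge E_{23}\big).
\]
Hence, modulo $v_{0}\wedge V$,
\[
w_{2}(v_{0}\wedge E_{13})\equiv\tfrac2{\sqrt3}\big(v_{1}\wedge E_{13}\pm E_{12}\wedge E_{23}\big),
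\]
and this term contributes $\pm\frac83$ to $f(v_{0})$. The term with $E_{23}$ contributes the same amount, by the quarter turn that fixes $v_{0}$. The remaining terms vanish,
since $v_{0}\wedge v_{1}$ and $v_{0}\wedge E_{12}$ are orthogonal to $\fso(3)$. So $f(v_{0})=\pm\frac{16}{3}$ and $105\av{f^{2}}=8960/9$. This gives the first list.
\end{proof}

\subsection{The Jacobi operators}

For a unit vector $v\in V$ define symmetric operators $A_{v}$ and $w_{v}$ on $v^{\perp}$ by
\[
\langle A_{v}e,e'\rangle=\langle A(v\wedge e),v\wedge e'\rangle,\qquad A_{v}=\Id+w_{v}.
\]
Since $w$ is a Weyl tensor, $\tr w_{v}=0$.

\begin{lemma}\label{lem:jacobi}
If the sectional curvature is nonpositive on totally real planes, then $A_{v}\ge0$ for all $v$, and
\begin{align}
56p+11s+3\beta-36c&\le3(x-18)(3x-70),\tag{III}\\
4p&\ge65x-1890.\tag{IV}
\end{align}
\end{lemma}

\begin{proof}
Let $X,Y\in T$ be orthonormal, with $Y\perp\HH X$. Then $X\wedge Y$ is orthogonal to $\fsp(1)$, and its projection to $\fsp(2)$ is
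\[
\xi=\tfrac14\Big(X\wedge Y+\sum_{a}I_{a}X\wedge I_{a}Y\Big).
\]
The sectional curvature of the plane is $-4\langle A\xi,\xi\rangle$, and $4\xi$ is a complex structure on $T$. The complex structures in $\fsp(2)$ form one adjoint orbit.
A nonzero decomposable bivector of $V$ acts on the spin representation as a multiple of a complex structure, so it is a multiple of some such $\xi$. Hence
$A_{v}\ge0$.

For $w_{3}$ the eigenvalues of $w_{v}$ are $(1-z^{2})(1,-\frac12,-\frac12,0)$. Also $\av{(1-z^{2})^{2}}=\frac{24}{35}$ and $\av{(1-z^{2})^{3}}=\frac{64}{105}$. By
Lemma~\ref{lem:test}(1), it follows that for all $w$
\[
\av{\tr w_{v}^{2}}=\tfrac6{35}\,x,\qquad\av{\tr w_{v}^{3}}=\tfrac8{315}\,\langle Q,w\rangle .
\]
The third elementary symmetric function of $A_{v}$ is $4-\tr w_{v}^{2}+\frac13\tr w_{v}^{3}$. Its average is $(3780-130x+8p)/945$ by \eqref{eq:Qsp2}, and it is
nonnegative. This is (IV).

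Next, $\det A_{v}=1-\frac12\tr w_{v}^{2}+\frac13\tr w_{v}^{3}+\det w_{v}$. So for all $w$
\begin{equation}\label{eq:det}
3780\av{\det A_{v}}=3780-324x+32\langle Q,w\rangle+3780\av{\det w_{v}}.
\end{equation}
The symmetric spaces $S^{2}\times S^{3}$ and $\SU(3)/\SO(3)$ have rank two, so $\det A_{v}\equiv0$ for $w_{1}$ and $w_{2}$. Then \eqref{eq:det} gives
$3780\av{\det w_{v}}=-252$ and $2380/3$ for these two tensors. For $w_{3}$ and $w_{4}$, which are supported on $V'$, the operator $w_{v}$ has rank at most three. By
Lemma~\ref{lem:test}(4) and \eqref{eq:rows},
\[
3780\av{\det w_{v}}=9x^{2}-11|Q|^{2}-3\beta+36c .
\]
Inserting this and \eqref{eq:Qsp2} in \eqref{eq:det}, we get
\[
3780\av{\det A_{v}}=3(x-18)(3x-70)-56p-11s-3\beta+36c .
\]
The left side is nonnegative, which is (III).
\end{proof}

\subsection{The inequality}

Put
\[
\Theta=72p+10s-60c .
\]
Recall that $s$, $\beta$ and $c$ are nonnegative.

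\begin{lemma}[The pointwise estimate]\label{lem:pointwise}
Suppose that $w$ satisfies \textup{(III)}.
\begin{enumerate}
\item If $x\le70/3$, then $\Theta\le0$.
\item If $70/3<x\le378/13$, then $\Theta\le\frac{232}{11}\,p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\le10$. By \eqref{eq:Qsp2}, $\Theta=10|Q|^{2}-8\langle Q,w\rangle-128x-60c$. We have $-8\langle Q,w\rangle\le|Q|^{2}+16x$, and $9|Q|^{2}\le8x^{2}+40c$ by
\eqref{eq:sos}. So
\[
\Theta\le\tfrac{88}{9}x^{2}-112x-\tfrac{100}{9}c\le0 .
\]
Let $10\le x\le18$. Adding $\frac{29}{36}$ of (I) to $\frac14$ of (III), and dropping the term in $\beta$, gives
\[
\Theta\le72p+10s-\tfrac{371}{9}c\le\tfrac1{36}(x-18)(313x-1890)\le0 .
\]
Let $18\le x\le70/3$. The right side of (III) is then nonpositive, and $\frac97$ of its left side is at least $\Theta$.

(2) Put $\theta=15(x-18)/(8x)$, so that $\frac37<\theta\le\frac57$. Subtract $\theta$ times (II) from (III). The right-hand sides cancel. Dividing by $1-\theta$ gives
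\[
56p+3\beta+\frac{11-7\theta}{1-\theta}\,s-\Big(24+\frac{12}{1-\theta}\Big)c\le0 .
\]
The coefficient of $s$ is at least $11$, and the bracket is at most $66$. So $56p+11s-66c\le0$. Finally,
$\Theta=\frac{10}{11}(56p+11s-66c)+\frac{232}{11}p$.
\end{proof}

\begin{theorem}[Theorem E]\label{thm:eight}
Let $M^{8}$ have nonpositive sectional curvature on totally real planes. Then
\[
\chi(M)-3\tau(M)\ge\frac1{720\pi^{4}}\int_{M}|\nabla\cR|^{2}.
\]
Moreover $\chi(M)=3\tau(M)$ if and only if $M$ is locally symmetric.
\end{theorem}

\begin{proof}
\emph{Step 1: a bound on the curvature.} At a maximum point of $x$, \eqref{eq:bochner} gives $p\le0$. By (IV), $x\le1890/65=378/13$ there, and hence everywhere.

\emph{Step 2: the region of large curvature.} Let $\varphi\ge0$ be a smooth nondecreasing function on $\RR$. Multiplying the first identity of \eqref{eq:bochner} by
$\varphi(x)$ and integrating gives
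\[
8\int_{M}\varphi(x)\,p=-\int_{M}\varphi(x)|\nabla w|^{2}-\frac12\int_{M}\varphi'(x)|\nabla x|^{2}\le0 .
\]
Let $\varphi$ tend boundedly to the indicator function of $(70/3,\infty)$. We obtain $\int_{\{x>70/3\}}p\le0$.

\emph{Step 3: conclusion.} By Steps~1 and~2 and Lemma~\ref{lem:pointwise}, $\int_{M}\Theta\le0$. Lemma~\ref{lem:top} and Theorem~\ref{thm:formula} give
\[
\chi-3\tau=-\frac{\cC(M)}{30}=-\frac{2}{45\pi^{4}}\int_{M}(\Theta+4p)\ \ge\ -\frac{8}{45\pi^{4}}\int_{M}p=\frac1{720\pi^{4}}\int_{M}|\nabla\cR|^{2}.
\]
So $\chi=3\tau$ forces $\nabla\cR=0$. The converse is in Theorem~\ref{thm:formula}. The three models listed in Theorem~E are the duals of the Wolf spaces of dimension
eight \cite[Ch.~14]{Bes87}.
\end{proof}

\begin{corollary}\label{cor:spinors}
Let $M^{8}$ be as in Theorem~\ref{thm:eight}. The following are equivalent:
\begin{enumerate}
\item $M$ is locally symmetric;
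\item $\hat A(M)\ge0$;
\item the universal cover of $M$ has no nonzero $L^{2}$ harmonic spinor.
\end{enumerate}
If they fail, then $\chi(M)\ge3\tau(M)+48$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:top}, $\chi-3\tau=-48\hat A$. So (1) and (2) are equivalent. The manifold $M$ is spin \cite{Sal82}, so $\hat A(M)$ is an integer, which gives the last
assertion. By Atiyah's $L^{2}$ index theorem \cite{Ati76}, (3) implies $\hat A(M)=0$. Conversely, the Dirac operator of a symmetric space of noncompact type has point
spectrum only if the compact dual has nonzero $\hat A$-genus \cite{GS02}. The three Wolf spaces of dimension eight have $\hat A=0$, so (1) implies (3).
\end{proof}

\section{Directions of future research}
\label{sec:future}

For positive scalar curvature in dimension eight, the identity $\chi=3\tau$ is automatic, by Lichnerowicz's theorem. In the negative case it is what separates
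Theorem~E from a classification.

\begin{question}
Let $M^{8}$ be a closed quaternionic-K\"ahler manifold of negative scalar curvature and nonpositive sectional curvature. Can its universal cover carry an $L^{2}$ harmonic
spinor?
\end{question}

By Corollary~\ref{cor:spinors}, a negative answer is equivalent to the local symmetry of all such manifolds.

\begin{question}
Does Theorem~O hold for $n\ge3$ under nonpositive sectional curvature alone?
\end{question}

The integral formula is available in every dimension. What is missing is a replacement for the five-dimensional Jacobi determinant: an inequality that follows from the sign of the
sectional curvature and is an equality for every model of higher rank.

\end{document}
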